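\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=24mm, bottom=25mm, left=25mm, right=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\ex}{{\rm ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\title{Edges in no monochromatic copy of a graph\\ for any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$, let $f_k(n,H)$ be the largest possible number of edges lying in no monochromatic $H$ when the edges of $K_n$ receive $k$ colors. Ma~\cite{Ma} asked whether $f_k(n,H)=(k-1)\ex(n,H)$ for bipartite $H$ and large $n$. We prove the following.

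(1) For every bipartite $H$ and every $k\ge2$, the function $f_k(n,H)$ is within an additive constant of the largest size of a union of $k-1$ $H$-free graphs. In particular, $f_k(n,H)=(k-1+o(1))\ex(n,H)$.

(2) Ma's equality holds exactly, for every $k$, for a class of graphs containing all even cycles, all bipartite theta graphs and all $K_{2,t}$ with $t\ge2$. The main tool is a new graph packing theorem.

(3) For two colors, the equality holds for all complete bipartite graphs.

(4) For non-bipartite graphs, one for each color, the analogue of (1) can fail by $\Omega(n^2)$. This answers a question of Liu, Pikhurko and Sharifzadeh~\cite{Liu}.
\end{abstract}

\section{Introduction}

By Ramsey's theorem, monochromatic copies of a fixed graph $H$ cannot be avoided when the edges of a large complete graph are colored with $k$ colors. One can still try to keep many edges out of all these copies. Call an edge \emph{NIM-$H$} if no monochromatic $H$ uses it, and let $f_k(n,H)$ be the largest number of NIM-$H$ edges over all $k$-edge-colorings of $K_n$. To avoid trivialities, $H$ always has at least two edges.

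Taking an extremal $H$-free graph as one color class shows that $f_2(n,H)$ is at least the Tur\'an number $\ex(n,H)$. Erd\H{o}s, Rousseau and Schelp (see~\cite{Erdos}) proved equality for the triangle and large $n$. Keevash and Sudakov~\cite{Keevash} did the same for edge-critical graphs and for $C_4$, and asked whether equality always holds for large $n$. Ma~\cite{Ma} and Liu, Pikhurko and Sharifzadeh~\cite{Liu} confirmed it for wide classes of bipartite graphs. Yuan~\cite{Yuan} found non-bipartite graphs for which it fails. Zhu, Gy\H{o}ri, He, Lv, Salia, Tompkins and Varga~\cite{Zhu} found forests for which it fails, and proved it for spiders and unbalanced double brooms.

Much less is known for three or more colors. Here the central problem for bipartite graphs is the following.

\begin{question}[Ma~\cite{Ma}]\label{qMa}
Let $H$ be bipartite. Does $f_k(n,H)=(k-1)\ex(n,H)$ hold for all sufficiently large $n$?
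\end{question}

Fix a bipartition of $H$ and a vertex $w$. Let $z(n,H-w)$ be the largest size of a subgraph of $K_{n,n}$ with no copy of $H-w$ whose two classes lie in prescribed sides. We call $H$ \emph{$z$-reducible} if it contains a cycle and $z(n,H-w)=o(\ex(n,H))$ for some $w$. This condition was introduced by Ma. It holds, for example, for even cycles and for $K_{3,3}$.

\begin{theorem}[Ma~\cite{Ma}]\label{thMa}
Every bipartite $H$ satisfies $f_k(n,H)\ge(k-1-o(1))\ex(n,H)$. If $H=C_4$, or if $k=3$ and $H$ is $z$-reducible, then $f_k(n,H)\le(k-1)\ex(n,H)$ for large $n$.
\end{theorem}

\begin{theorem}[Liu, Pikhurko, Sharifzadeh~\cite{Liu}]\label{thLPS}
If $H$ is a tree, or if $k=2$ and $H$ is bipartite, then $f_k(n,H)=(k-1)\ex(n,H)+O(1)$.
\end{theorem}

Ma's proof for $C_4$ uses the asymptotics of $\ex(n,C_4)$, and such information is available for very few bipartite graphs. Our first result does not need it. Let $\ex_r(n,H)$ be the largest number of edges in a union of $r$ $H$-free graphs on the same $n$ vertices.

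\begin{theorem}\label{Thm1}
For every bipartite graph $H$ and every $k\ge2$ there is a constant $C(k,H)$ such that
\[\ex_{k-1}(n,H)\le f_k(n,H)\le \ex_{k-1}(n,H)+C(k,H).\]
In particular, $f_k(n,H)=(k-1+o(1))\ex(n,H)$. If $H$ is $z$-reducible, then $f_k(n,H)=\ex_{k-1}(n,H)$ for sufficiently large $n$.
\end{theorem}

The forests and paths of~\cite{Zhu} show that the constant cannot be omitted. Our second result answers Question~\ref{qMa} exactly for many graphs. As far as we know, no such answer was available for any $k\ge3$ and any $H$ with a cycle.

\begin{theorem}\label{Thm2}
Let $k\ge2$ and let $H$ be $z$-reducible with $\ex(n,H)=O(n^{3/2})$. For sufficiently large $n$,
\[f_k(n,H)=(k-1)\ex(n,H),\]
and a coloring attains this value if and only if $k-1$ of its color classes are extremal $H$-free graphs. The hypotheses hold whenever $H$ is bipartite, contains a cycle, and has a vertex meeting all its cycles.
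\end{theorem}

The last sentence covers even cycles, bipartite theta graphs and $K_{2,t}$ with $t\ge2$. The difficulty is to place extremal graphs of unknown structure in $K_n$ without a single common edge. Two $n$-vertex graphs \emph{pack} if $K_n$ contains edge-disjoint copies of them. Sauer and Spencer~\cite{SS} proved that this happens if their maximum degrees satisfy $2\Delta_1\Delta_2<n$. Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Catlin} conjectured that $(\Delta_1+1)(\Delta_2+1)\le n+1$ suffices; see~\cite{CK} for $K_{2,t}$-free graphs. In our situation even the product of the average degrees can be a large multiple of $n$, and the degrees may be very uneven.

Call a graph \emph{$C$-sparse} if every set of $m$ vertices spans at most $Cm^{3/2}$ edges.

\begin{theorem}\label{Thm3}
For every $C\ge1$ there is $\eps>0$ such that any two $C$-sparse graphs on $n$ vertices with maximum degree at most $\eps n$ pack.
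\end{theorem}

\begin{remark}
The exponent $3/2$ is best possible: two independent random graphs of density $n^{-1/2+\gamma}$ do not pack, by the first moment method (see~\cite{BJS}). For $z$-reducible graphs with larger Tur\'an numbers, such as $K_{3,3}$, Theorem~\ref{Thm1} shows that Ma's equality holds precisely when some $k-1$ extremal graphs can be placed edge-disjointly. We do not know whether they can. Without $z$-reducibility the equality may fail by an unbounded amount; see Remark~\ref{rem2C4}.
\end{remark}

For two colors, Ma~\cite{Ma} settled $K_{s,t}$ when $t>s^2-3s+3$ or $(s,t)\in\{(3,3),(4,7)\}$. The restriction comes from the known lower bounds on $\ex(n,K_{s,t})$, and it excludes for instance $K_{4,4}$. We remove it. Stars are spiders, so they are covered by~\cite{Zhu}.

\begin{theorem}\label{Thm4}
For all $t\ge s\ge2$ and sufficiently large $n$, we have $f_2(n,K_{s,t})=\ex(n,K_{s,t})$.
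\end{theorem}

Finally, let $H_1,\dots,H_k$ be connected non-bipartite graphs, and count the edges that lie in no copy of $H_i$ of color $i$ for any $i$. Let $r_{\rm hom}(H_1,\dots,H_k)$ be the largest $r$ for which $K_r$ has a $k$-edge-coloring such that no $H_i$ has a homomorphism to the $i$-th color class. Define $r^*(H_1,\dots,H_k)$ in the same way, requiring in addition that every vertex miss at least one color. Liu, Pikhurko and Sharifzadeh~\cite{Liu} proved that the maximum number of uncovered edges is $(1-1/r^*+o(1))\binom n2$. Giving up one color, as in Theorem~\ref{Thm1}, corresponds to the bound
\begin{equation}\label{eqr}
r^*(H_1,\dots,H_k)\ge\max_i\ r_{\rm hom}(H_1,\dots,H_{i-1},H_{i+1},\dots,H_k).
\end{equation}

\begin{question}[Liu, Pikhurko, Sharifzadeh~\cite{Liu}]
Can the inequality~\eqref{eqr} be strict?
\end{question}

\begin{theorem}\label{Thm5}
There is a connected non-bipartite graph $H$ such that~\eqref{eqr} is strict for $(H,H,H,K_{42})$.
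\end{theorem}

The same authors conjectured that equality holds when all the $H_i$ are cliques. Theorem~\ref{Thm5} does not decide that conjecture.

\vskip 3mm
\noindent\textbf{Notation and organization.} We write $e(G)$ for the number of edges of $G$, $N(v)$ for the neighborhood of $v$, $d(v)=|N(v)|$ and $d(v,X)=|N(v)\cap X|$. Also $N(X)=\bigcup_{v\in X}N(v)$. Section~\ref{sec2} contains the proof of Theorem~\ref{Thm1}, and Section~\ref{sec3} those of Theorems~\ref{Thm2} and~\ref{Thm3}. Theorems~\ref{Thm4} and~\ref{Thm5} are proved in Sections~\ref{sec4} and~\ref{sec5}.

\section{Proof of Theorem~\ref{Thm1}}\label{sec2}

Let $H$ have $h$ vertices, and write $\ex(n)=\ex(n,H)$. We may assume that $n$ is large and that $H$ has no isolated vertices. A matching or a star is $H$-free, so $\ex(n)\ge\lfloor n/2\rfloor$. We use the standard facts that $\ex(n)=o(n^2)$, that $\ex(n)\le hn$ if $H$ is a forest, and that $n=o(\ex(n))$ otherwise. Note that every edge of $K_{h,h}$ lies in a copy of $H$.

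We begin with the lower bound. Given $k-1$ $H$-free graphs, color each edge of their union by the first graph containing it, and give all other edges color $k$. This shows $f_k(n,H)\ge\ex_{k-1}(n,H)$. As in~\cite{Ma}, independent random copies of an extremal graph give
\begin{equation}\label{eqlow}
\ex_{k-1}(n,H)\ge(k-1)\ex(n)-\binom{k-1}{2}\frac{\ex(n)^2}{\binom n2}=(k-1-o(1))\ex(n).
\end{equation}

For the upper bound we need three lemmas. The first takes the place of an asymptotic formula for $\ex(n)$.

\begin{lemma}\label{shrink}
Uniformly for $0\le m\le n$, we have $\ex(n-m)\le\big(1-(m/n)^2+o(1)\big)\ex(n)$.
\end{lemma}

\begin{proof}
If $H$ is connected, then $\ex(n)\ge\ex(n-m)+\ex(m)$. A random $m$-subset of an extremal graph shows that $\ex(m)\ge\frac{m(m-1)}{n(n-1)}\ex(n)$, and the lemma follows.

Suppose $H$ contains a cycle and has components $H_1,\dots,H_q$. Choosing disjoint copies of the components greedily, we see that
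\[\max_j\ex(n,H_j)\le\ex(n)\le\max_j\ex(n,H_j)+hn.\]
Since $n=o(\ex(n))$, the lemma follows from the connected case.

Now let $H$ be a forest. It suffices to prove that $\ex(n)/n$ converges, since then $\ex(n-m)\le(1-m/n+o(1))\ex(n)$. Let $\gamma=\limsup\ex(n)/n$ and fix $\eta>0$. Take an $H$-free graph $G$ of large order $n'$ with at least $(\gamma-\eta)n'$ edges. Given $X\subseteq V(G)$, a \emph{pattern} is a connected graph on at most $h$ vertices whose vertices are labeled by subsets of $X$. An \emph{occurrence} of it is a copy in $G-X$ in which the neighborhood of each vertex in $X$ equals its label. The number of patterns is a function $\tau(|X|)$.

Put $x_0=0$ and $x_{j+1}=x_j+h\tau(x_j)$, and list the vertices of $G$ by decreasing degree. The degrees sum to at most $2hn'$. So for some $j\le2h/\eta$, the vertices in positions $x_j+1,\dots,x_{j+1}$ have total degree at most $\eta n'$. Let $X$ consist of the first $x_j$ vertices. As long as some pattern occurs and all its occurrences can be met by at most $h$ vertices outside $X$, delete these vertices. Each pattern is treated at most once, so we lose at most $\eta n'$ edges. In the resulting graph $G'$, every pattern that occurs has an occurrence avoiding any $h$ given vertices.

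Glue $\lfloor n/n'\rfloor$ copies of $G'$ along $X$. If this graph contained $H$, we could move the components of $H-X$ one at a time to disjoint occurrences of the same patterns in $G'$, and find $H$ in $G$. Hence $\liminf\ex(n)/n\ge\gamma-2\eta-x_j^2/n'\ge\gamma-3\eta$.
\end{proof}

In a $k$-edge-coloring of $K_n$, let $G_i$ be the graph of NIM-$H$ edges of color $i$. It is $H$-free. Call a vertex set $B$ \emph{$L$-rich in color $i$} if among any $L$ of its vertices there are $h$ with at least $h$ common neighbors in color $i$.

\begin{lemma}\label{rich}
If $L$ is fixed and $B$ is $L$-rich in color $i$, then $e(G_i)\le\big(1-(|B|/n)^2+o(1)\big)\ex(n)$.
\end{lemma}

\begin{proof}
Suppose first that $H$ has a cycle. No vertex has $L$ neighbors in $B$ in the graph $G_i$, for otherwise an edge of $G_i$ would lie in a monochromatic $K_{h,h}$. So at most $Ln=o(\ex(n))$ edges of $G_i$ meet $B$, and Lemma~\ref{shrink} applies to the rest.

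Suppose that $H$ is a forest. All but at most $L$ vertices of $B$ lie in a $K_{h,h}$ of color $i$. Any edge of color $i$ at such a vertex is a pendant edge of a monochromatic $H$. These vertices are therefore isolated in $G_i$, and Lemma~\ref{shrink} applies again.
\end{proof}

\begin{lemma}\label{maxdeg}
Let $H$ be $z$-reducible, and let $G$ be an $n$-vertex graph in which $(1-o(1))\ex(n)$ edges lie in no copy of $H$. Then $G$ has maximum degree $o(n)$.
\end{lemma}

\begin{proof}
Let $G'$ consist of these edges, and let $A=N_G(v)$ with $|A|\ge h$. We use an observation from~\cite{Ma}. The graph $G'-v$ has no copy of $H-w$ in which all neighbors of $w$ lie in $A$, since $v$ would extend it to $H$. (Isolated vertices of $H-w$ can be placed anywhere in $A$.) Thus $G'-v$ has at most $z(n,H-w)$ edges leaving $A$. By considering a maximum cut, it has at most $2z(n,H-w)$ edges inside $A$. Hence at most $n+3z(n,H-w)$ edges of $G'$ meet $A$, and $e(G')\le\ex(n-|A|)+o(\ex(n))$. Lemma~\ref{shrink} gives $|A|=o(n)$.
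\end{proof}

We also use the following standard count. Let $\eps>0$ and $L=\lceil h/\eps\rceil$.
\begin{itemize}
\item[$(*)$] If $L$ vertices each have at least $\eps n$ neighbors in color $i$, then some $h$ of them have at least $n/\binom Lh$ common neighbors in color $i$.
\end{itemize}
Indeed, if $v$ is joined in color $i$ to $a_v$ of them, then $\sum_v\binom{a_v}{h}\ge\sum_v(a_v-h+1)\ge n$.

Now fix a coloring with $\sum_ie(G_i)=f_k(n,H)$.

\begin{claim}\label{claim1}
$\min_ie(G_i)=o(\ex(n))$.
\end{claim}

\begin{proof}
Fix $0<\eps<1/(2k)$. Let $B_i$ be the set of vertices with at least $\eps n$ neighbors in color $i$, and put $b_i=|B_i|/n$. By $(*)$ and Lemma~\ref{rich},
\begin{equation}\label{eqb}
e(G_i)\le(1-b_i^2+o(1))\ex(n).
\end{equation}
Summing over $i$ and using~\eqref{eqlow}, we get $\sum_ib_i^2\le1+o(1)$.

Let $I(v)=\{i:v\in B_i\}$, which is nonempty, and let $\mu n$ be the number of vertices with $|I(v)|\ge2$. Choose vertices $u,v$ independently and uniformly. If $I(u)\cap I(v)=\emptyset$, then the color of $uv$ is missing from $I(u)$ or from $I(v)$. This has probability at most $2k\eps$. By the Cauchy--Schwarz inequality, with probability at least $2^{-k}\mu^2$ the sets $I(u)$ and $I(v)$ are equal and have size at least two. Therefore
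\[1+o(1)\ge\sum_ib_i^2=\E|I(u)\cap I(v)|\ge1-2k\eps+2^{-k}\mu^2,\]
and $\mu\le O(\sqrt\eps)+o(1)$. With probability at least $1-2k\eps-2\mu$, the sets $I(u)$ and $I(v)$ are the same singleton. This probability is at most $\max_ib_i$. So~\eqref{eqb} gives $\min_ie(G_i)\le(O(\sqrt\eps)+o(1))\ex(n)$, and $\eps$ was arbitrary.
\end{proof}

Number the colors so that $e(G_k)=o(\ex(n))$. By~\eqref{eqlow},
\begin{equation}\label{eqfull}
e(G_i)=(1-o(1))\ex(n)\qquad\text{for every }i<k.
\end{equation}
Let $Z$ be the set of vertices with at least $n/(4hk)$ neighbors in some color $i<k$.

\begin{claim}\label{claim2}
$|Z|=O(1)$, and $Z=\emptyset$ if $H$ is $z$-reducible.
\end{claim}

\begin{proof}
Apply $(*)$ with $\eps=1/(4hk)$. If $|Z|\ge kL$, then some $h$ vertices have a common neighborhood $B$ of size $\Omega(n)$ in a color $i<k$. The set $B$ is $h$-rich in this color, so Lemma~\ref{rich} contradicts~\eqref{eqfull}. The second statement follows from~\eqref{eqfull} and Lemma~\ref{maxdeg}, applied to the first $k-1$ color classes.
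\end{proof}

A vertex outside $Z$ is in fewer than $n/(4h)$ edges of colors other than $k$. So any set of at most $h$ vertices outside $Z$ has at least $n/2$ common neighbors in color $k$ outside $Z$. It follows that every edge of color $k$ disjoint from $Z$ extends to a monochromatic $K_h$. It also follows that a vertex of $Z$ sends fewer than $h$ edges of $G_k$ out of $Z$, since $h$ such edges would lie in a monochromatic $K_{h,h}$. Hence
\begin{equation}\label{eqGk}
e(G_k)\le\binom{|Z|}{2}+h|Z|=O(1),
\end{equation}
and $e(G_k)=0$ if $H$ is $z$-reducible. Since $\sum_{i<k}e(G_i)\le\ex_{k-1}(n,H)\le(k-1)\ex(n)$, the theorem follows. $\hfill\blacksquare$

\begin{remark}\label{rem2C4}
For every forest $H$, Theorem~\ref{Thm1} and~\eqref{eqlow} give $f_k(n,H)=(k-1)\ex(n,H)+O(1)$. In contrast, let $H$ consist of two disjoint $4$-cycles and let $r=k-1\ge2$. Then $f_k(n,H)\le r\,\ex(n,H)-\Omega(\sqrt n)$ for infinitely many $n$.

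To see this, put $g(n)=\ex(n,C_4)=\Theta(n^{3/2})$. Adding a dominating vertex gives $\ex(n,H)\ge g(n-1)+n-1=g(n)+n-O(\sqrt n)$. Let $F_1,\dots,F_r$ attain $\ex_r(n,H)$. We may assume that each has at least $g(n)+n/2$ edges. Then $F_i$ has a $4$-cycle, which meets every other $4$-cycle and so contains a vertex $v_i$ of degree at least $n/8$. Every $4$-cycle of $F_i$ passes through $v_i$, since otherwise deleting the edges that meet it would contradict Lemma~\ref{maxdeg} for $C_4$. Thus
\[\ex_r(n,H)\le rn+rg(n-r)\le r\,\ex(n,H)+r-r\big(g(n-1)-g(n-2)\big),\]
and $g(n-1)-g(n-2)=\Omega(\sqrt n)$ infinitely often.
\end{remark}

\section{Proofs of Theorems~\ref{Thm2} and~\ref{Thm3}}\label{sec3}

We first deduce Theorem~\ref{Thm2} from Theorem~\ref{Thm3}. An extremal $H$-free graph is $C$-sparse for some $C=C(H)$, and its maximum degree is $o(n)$ by Lemma~\ref{maxdeg}. A union of at most $k$ copies of it is $kC$-sparse and also has maximum degree $o(n)$. Applying Theorem~\ref{Thm3} repeatedly, we find $k-1$ edge-disjoint copies in $K_n$. Theorem~\ref{Thm1} now gives $f_k(n,H)=(k-1)\ex(n,H)$.

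In an optimal coloring we showed that $G_k$ is empty, so $G_1,\dots,G_{k-1}$ are extremal. If a color $i<k$ had an edge $e$ outside $G_i$, then $G_i+e$ would contain a monochromatic $H$ using an edge of $G_i$, which is impossible. So these color classes are extremal graphs. The converse is clear.

Finally, let $H$ contain a cycle and let $H-w$ be a forest. Greedy embedding gives $z(n,H-w)=O(n)$, so $H$ is $z$-reducible. By the proof of Lemma~\ref{maxdeg}, each neighborhood in an $H$-free graph meets $O(n)$ edges. Hence $\sum_ud(u)^2=\sum_v\sum_{u\in N(v)}d(u)=O(n^2)$, and $\ex(n,H)=O(n^{3/2})$. $\hfill\blacksquare$

\vskip 3mm
The rest of the section proves Theorem~\ref{Thm3}. Let $G$ and $F$ be the two graphs. Two pairs $(x,y),(x',y')\in V(G)\times V(F)$ \emph{conflict} if $xx'\in E(G)$ and $yy'\in E(F)$. We need a perfect matching between $V(G)$ and $V(F)$ without conflicts. We will match the vertices of large degree first and the remaining vertices afterwards, using the same random process both times.

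If $X,Y$ are vertex sets of a $C$-sparse graph, not necessarily disjoint, and $1\le|X|\le|Y|$, then
\begin{equation}\label{eqXY}
\sum_{x\in X}d(x,Y)\le12C|Y|\sqrt{|X|}.
\end{equation}
Indeed, split $Y$ into at most $2|Y|/|X|$ sets of size at most $|X|$. Each contributes at most $2C(2|X|)^{3/2}$. We also use Chernoff bounds for the hypergeometric distribution~\cite[Theorem 2.10]{JLR} and the following inequality.

\begin{theorem}[Freedman~\cite{Freedman}]\label{Freedman}
Let $(X_t)$ be a martingale such that $X_t-X_{t-1}\le\beta$ for all $t$ and the conditional variances of the increments always sum to at most $V$. Then for $\lambda>0$,
\[\mathbb P\Big(\max_tX_t\ge X_0+\lambda\Big)\le\min\left\{\exp\left(-\frac{\lambda^2}{2(V+\lambda\beta)}\right),\ \left(\frac{eV}{\lambda\beta}\right)^{\lambda/\beta}\right\}.\]
\end{theorem}

\noindent\textbf{The random process.} The idea of rescaling weights so that they remain martingales comes from Johansson's work on coloring triangle-free graphs (see~\cite{MR}). Related semi-random methods give almost perfect conflict-free matchings under degree and codegree conditions~\cite{DP,GJKKL}. Here we need a perfect matching, and the degrees are irregular.

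Suppose a finite set of \emph{cells} is partitioned into \emph{blocks} $\cB_1,\cB_2,\dots$, and each cell $c$ has a set $\Gamma(c)$ of cells from earlier blocks. Every cell starts with the same weight $p_0(c)=p$. The weight of a set is the sum of the weights of its cells. Let $\Lambda\ge1$ and $K=e^{2\Lambda}$, and assume that for all $c$ and $t$,
\begin{equation}\label{eqinit}
p|\Gamma(c)|\le\Lambda-1\qquad\text{and}\qquad Kp|\Gamma(c)\cap\cB_t|\le1/2.
\end{equation}

At step $t$ we choose a random set $M_t\subseteq\cB_t$ so that, given the past, each $c\in\cB_t$ is chosen with probability at most $p_{t-1}(c)$. No independence within a step is required. A cell $c$ is \emph{hit} at step $t$ if $M_t$ meets $\Gamma(c)$. Let $\rho_t(c)$ be the conditional probability of this event, and put
\[p_t(c)=\begin{cases}0&\text{if $c$ is hit at step $t$,}\\ p_{t-1}(c)/(1-\rho_t(c))&\text{otherwise.}\end{cases}\]
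A cell that has been hit is never chosen. The process \emph{fails} as soon as $p_t(\Gamma(c))>\Lambda$ for some $c$. In each application we add further failure conditions, which ensure that the next step can be made. After a failure no cells are chosen and no weights change.

We claim that always
\begin{equation}\label{eqK}
\rho_t(c)\le1/2,\qquad\sum_{u\le t}\rho_u(c)\le\Lambda,\qquad p_t(c)\le Kp.
\end{equation}
Suppose that step $t$ is made. The first bound follows by induction from~\eqref{eqinit}. The weights in $\cB_u$ do not change from step $u$ on, so
\[\sum_{u\le t}\rho_u(c)\le\sum_{u\le t}p_{u-1}(\Gamma(c)\cap\cB_u)\le p_{t-1}(\Gamma(c))\le\Lambda.\]
The third bound follows because $1/(1-\rho)\le e^{2\rho}$ for $0\le\rho\le1/2$.

Write $\E_t$ for expectation given the first $t-1$ steps. For a fixed set $\cX$ of cells, let $D_t$ be $p$ times the number of cells of $\cX$ hit at step $t$. Let $\xi$ be the sum of $p_{t-1}(c)/(1-\rho_t(c))$ over these cells. Then $0\le\xi\le2KD_t$ and $p_t(\cX)-p_{t-1}(\cX)=\E_t\xi-\xi$. So $p_t(\cX)$ is a martingale, and
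\begin{equation}\label{eqinc}
-2KD_t\le p_t(\cX)-p_{t-1}(\cX)\le2K\,\E_tD_t,\qquad
\E_t\big(p_t(\cX)-p_{t-1}(\cX)\big)^2\le4K^2\,\E_tD_t^2.
\end{equation}

\vskip 3mm
\noindent\textbf{The vertices of small degree.} The next lemma will complete the packing.

\begin{lemma}\label{complete}
Fix $C,L\ge1$ and $0<\delta<1$, and let $n$ be large. Let $G,F$ be $C$-sparse graphs on $n$-sets $U,W$ with maximum degree at most $L\sqrt n$. Let $\cA\subseteq U\times W$ omit at most $(\delta/100)^2n^2$ pairs, and suppose that every vertex lies in at least $\delta n$ pairs of $\cA$. Then $\cA$ contains a perfect matching without conflicts.
\end{lemma}

\begin{proof}
Implicit constants in this proof depend on $C,L,\delta$. Put $s=\lfloor n^{1/100}\rfloor$ and write $n$ as a sum of numbers $s_i\in\{s,s+1\}$. Take independent uniformly random partitions $U=\bigcup U_i$ and $W=\bigcup W_i$ with $|U_i|=|W_i|=s_i$. Put $\cC_i=U_i\times W_i$ and $\cC=\bigcup\cC_i$. For $c\in\cC$, let $\mu_i(c)$ be the number of pairs in $\cC$ that conflict both with $c$ and with some pair in $\cC_i$. We show that the following hold with probability $1-o(1)$.
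\begin{enumerate}
\item[(i)] If $A\subseteq U_i$, $B\subseteq W_i$ and $|A|+|B|>s_i$, then $|\cA\cap(A\times B)|\ge\frac{\delta s}{4}\min\{|A|,|B|\}$.
\item[(ii)] For all $i,j$, at most $144$ pairs in $\cC_i\cup\cC_j$ conflict with another pair in $\cC_i\cup\cC_j$.
\item[(iii)] Each $c\in\cC$ conflicts with $O(s)$ pairs in $\cC$.
\item[(iv)] Each $c\in\cC$ satisfies $\sum_i\mu_i(c)^2=O(s^{5/2})$.
\end{enumerate}

For (i), call a vertex \emph{exceptional} if it lies in more than $\delta n/100$ omitted pairs. Each side has at most $\delta n/100$ such vertices. By the Chernoff bounds, we may assume the following for every $i$. Each of $U_i,W_i$ contains at most $\delta s/50$ exceptional vertices. Every vertex of $U_i\cup W_i$ lies in at least $\delta s/2$ pairs of $\cA\cap\cC_i$, and every non-exceptional one lies in at most $\delta s/50$ pairs of $\cC_i\setminus\cA$. Now say $a=|A|\le|B|$, so that $|B|>s/2$ and $|W_i\setminus B|<a$. If $a\le\delta s/4$, then each vertex of $A$ has at least $\delta s/4$ partners in $B$. Otherwise at least $0.9a$ vertices of $A$ have at least $0.4s$ partners in $B$.

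For (ii), suppose that $G[U_i\cup U_j]$ has more than $12$ non-isolated vertices. Then it contains a forest with seven edges and no isolated vertices. The graph $G$ has $O(n^{q+7/2})$ such forests with $q\le7$ components, and each lies in $U_i\cup U_j$ with probability at most $(3s/n)^{q+7}$. So this event has probability $O(s^{14}n^{-7/2})=o(n^{-2})$. The same holds for $F$, and (ii) follows.

For the other two properties, let $Y\subseteq W$ be fixed, and let $X\subseteq U$ depend only on the partition of $U$. Given that partition, count the vertices of $Y$ lying in parts $W_l$ with $U_l\cap X\ne\emptyset$. This number is hypergeometric with mean at most $2s|X||Y|/n$. Hence with probability $1-e^{-\Omega(\sqrt s)}$,
\begin{equation}\label{eqidx}
\big|\{l:\cC_l\cap(X\times Y)\ne\emptyset\}\big|\le4s|X||Y|/n+\sqrt s.
\end{equation}
The same holds with the roles of $U$ and $W$ exchanged. We use~\eqref{eqidx} only polynomially many times. Let $c=(u,w)$. Taking $X=N(u)$ and $Y=N(w)$, and using (ii), we get (iii).

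Let $X_u$ be the set of vertices with at least $\sqrt n/s^2$ neighbors in $N(u)$. Apply~\eqref{eqXY} to a superset of $N(u)$ of size $\lceil L\sqrt n\rceil$. It shows that every subset of $X_u$ of size at most $\sqrt n$ has size $O(s^4)$, so $|X_u|=O(s^4)$. Define $Y_w\subseteq W$ in the same way. By~\eqref{eqidx}, only $O(\sqrt s)$ indices $i$ satisfy both $U_i\cap X_u\ne\emptyset$ and $W_i\cap Y_w\ne\emptyset$. For these, $\mu_i(c)=O(s)$ by (iii).

Consider any other index $i$, say with $U_i\cap X_u=\emptyset$. Then $X=N(u)\cap N(U_i)$ has size at most $2\sqrt n/s$, and all pairs counted by $\mu_i(c)$ lie in $X\times N(w)$. So~\eqref{eqidx} and (ii) give $\mu_i(c)=O(\sqrt s)$. Since $\sum_i\mu_i(c)=O(s^2)$ by (iii), we obtain (iv).

\vskip 2mm
Fix partitions satisfying (i)--(iv). Let $\cB_i$ consist of the pairs in $\cA\cap\cC_i$ that conflict with no pair in $\cC_i$. Let $\Gamma(c)$ be the set of cells in earlier blocks that conflict with $c$, and let $p=10/(\delta s)$. By (ii) and (iii), condition~\eqref{eqinit} holds with a constant $\Lambda$. Moreover, $\rho_t(c)\le144Kp=O(1/s)$.

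For $A,B$ as in (i), call $\cX=\cB_i\cap(A\times B)$ a \emph{rectangle of width} $a=\min\{|A|,|B|\}$. By (i) and (ii), its initial weight is at least $p(\delta sa/4-144)\ge2a$. We let the process fail also when the weight of some rectangle drops below its width.

Suppose that the process has not failed before step $t$, and give the pairs of $\cC_t\setminus\cB_t$ weight zero. Then $p_{t-1}(A\times B)\ge|A|+|B|-s_t$ for all $A\subseteq U_t$ and $B\subseteq W_t$. By the max-flow min-cut theorem, there is a doubly stochastic matrix on $U_t\times W_t$ that is entrywise at most $p_{t-1}$. By Birkhoff's theorem, its entries are the marginals of a random perfect matching between $U_t$ and $W_t$. We take this matching as $M_t$. If the process never fails, then $\bigcup M_t$ is the matching we want.

Let $\cX$ be a rectangle of width $a$. By (ii), $D_t\le144p=O(1/s)$. By~\eqref{eqK}, $\sum_t\E_tD_t\le p|\cX|\Lambda=O(a)$. So by~\eqref{eqinc}, Theorem~\ref{Freedman} applies to $-p_t(\cX)$ with $\lambda=a$, $\beta=O(1/s)$ and $V=O(a/s)$. The probability that $\cX$ causes a failure is thus $e^{-\Omega(as)}$. There are at most $2n(2s)^{2a}$ rectangles of width $a$, because the larger side omits fewer than $a$ vertices. The total probability is $o(1)$.

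Now let $\cX=\Gamma(c)$. Only $\mu_t(c)$ of its cells can be hit at step $t$. So $D_t=O(\mu_t(c)/s)$ and $\E_tD_t=O(\mu_t(c)/s^2)=O(1/s)$. By (iv), $\sum_t\E_tD_t^2=O(s^{-1/2})$. By Theorem~\ref{Freedman}, the weight of $\cX$ rises by $1$ with probability $e^{-\Omega(\sqrt s)}$. A union bound over $c$ finishes the proof.
\end{proof}

\noindent\textbf{The vertices of large degree.} We return to the graphs of Theorem~\ref{Thm3}. From now on, implicit constants depend only on $C$. Put
\[\Lambda=768C^2+1,\qquad K=e^{2\Lambda},\qquad\delta=1/(8K).\]
Choose an integer $m_0$ large and $\sigma>0$ small in terms of $C$, and then choose $\eps\le m_0^{-1/2}$ sufficiently small. We may assume that $n$ is large, since for $n<1/\eps$ the graphs have no edges.

Let $m_j=4^jm_0$, and let $J$ be the largest index with $m_J\le\sigma n$. We define sets $S_0\subseteq\dots\subseteq S_J$ in $G$ with $|S_j|\le4m_j$. To form $S_j$, start with the $m_j$ vertices of largest degree together with $S_{j-1}$, where $S_{-1}=\emptyset$. These are at most $2m_j$ vertices. Then keep adding vertices that have more than $4C\sqrt{m_j}$ neighbors in the current set. Fewer than $2m_j$ vertices are added, for otherwise at most $4m_j$ vertices would span more than $8Cm_j^{3/2}$ edges.

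Put $S=S_J$. The \emph{level} of $x$ is the least $j$ with $x\in S_j$, or $J+1$ if $x\notin S$. Write $m(x)=m_j$ if $x$ has level $j$. Then
\begin{equation}\label{eqlev}
d(x)\le\frac{24Cn}{\sqrt{m(x)}},\qquad\text{and}\qquad d(x,S_j)\le4C\sqrt{m_j}\quad\text{whenever }x\notin S_j.
\end{equation}
At level $0$ the first bound follows from the choice of $\eps$. At level $j\ge1$ it follows from~\eqref{eqXY}, applied to the $m_{j-1}$ vertices of largest degree and $V(G)$. Let $P$ be the set of vertices outside $S$ of degree at most $8C\sqrt n$. Then $|P|\ge3n/4-4\sigma n\ge n/2$. In $F$, define levels and the corresponding sets $T_j$, $T$, $Q$ in the same way.

Order the vertices of the two graphs together by increasing level, and denote the order by $\prec$. Every $m$-vertex subgraph has a vertex of degree at most $2C\sqrt m$. So we can order each level $j\le J$ in such a way that every vertex has at most $4C\sqrt{m_j}$ earlier neighbors in its own level. By~\eqref{eqlev}, every vertex of $G$ then has at most $8C\sqrt{\sigma n}$ earlier neighbors in $S$. The same holds for $F$ and $T$.

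We run the process with blocks $\cB_x=\{x\}\times Q$ for $x\in V(G)$ and $\cB_y=P\times\{y\}$ for $y\in V(F)$, in the order $\prec$. A pair lying in two blocks counts as two cells. We make only the steps belonging to $S\cup T$, but we update the weights in all blocks. Everything is symmetric in $G$ and $F$, so we describe it for $x\in V(G)$. Let $T^x=\{y\in T:y\prec x\}$, and put
\[\Gamma(x,b)=\big(N(x)\cap P\big)\times\big(N(b)\cap T^x\big),\qquad p=8/n.\]
These are the cells of earlier blocks $\cB_y$, $y\in T$, that conflict with $(x,b)$. By~\eqref{eqlev}, the two factors have sizes at most $24Cn/\sqrt{m(x)}$ and $4C\sqrt{m(x)}$. Since $m_0$ is large, \eqref{eqinit} holds. Each block has initial weight at least $4$. We let the process fail also when the weight of some block drops below $2$.

Call $(x,b)\in\cB_x$ \emph{blocked} if an earlier chosen pair from $S\times Q$ uses $b$ or conflicts with $(x,b)$. The number of blocked cells in $\cB_x$ is at most
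\begin{equation}\label{eqblocked}
4\sigma n+8C\sqrt{\sigma n}\cdot8C\sqrt n\le\delta n,
\end{equation}
so their weight is at most $\delta nKp=1$. At the step of $x\in S$, we choose one unblocked cell of $\cB_x$ with probability proportional to its weight. The unblocked cells have total weight at least $1$, so no cell is chosen with probability exceeding its weight. The chosen pairs form a matching without conflicts.

\begin{claim}\label{claim3}
With positive probability the process does not fail.
\end{claim}

\begin{proof}
Fix $x\in V(G)$ and put $m=m(x)$. The set $T^x$ has at most $4m$ vertices and meets at most $\log m$ levels.

First let $\cX=\cB_x$. Its cells can be hit only at steps $y\in T^x$, and then $D_y\le8d(y)/n=O(m(y)^{-1/2})$. Moreover, $D_y=0$ unless the partner chosen for $y$ is adjacent to $x$. This has probability at most $Kp\,d(x)=O(m^{-1/2})$. Each level contributes at most $4$ to $\sum_{y\in T^x}1/m(y)$. So by~\eqref{eqinc}, Theorem~\ref{Freedman} applies to $-p_t(\cX)$ with $\lambda=2$, $\beta=1/10$ and $V=O(m^{-1/2}\log m)$. The weight of $\cB_x$ drops below $2$ with probability at most $(5eV)^{20}\le m^{-3}$.

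Next let $\cX=\Gamma(x,b)$, and put $Y=N(b)\cap T^x$, which we may assume to be nonempty. We have $|Y|=O(\sqrt m)$. By~\eqref{eqlev}, the set $Y$ has $O(\sqrt{m_i})$ vertices of level $i$, each of degree $O(n/\sqrt{m_i})$. Hence
\begin{equation}\label{eqm1}
\sum_{b'\in V(F)}d(b',Y)=\sum_{y\in Y}d(y)=O(n\log m).
\end{equation}
By~\eqref{eqXY}, the $|Y|$ largest terms $d(b',Y)$ sum to $O(|Y|^{3/2})$, so every other term is $O(|Y|^{1/2})$. As $m\le n$, it follows that
\begin{equation}\label{eqm2}
\sum_{b'\in V(F)}d(b',Y)^2=O\big(|Y|^{5/2}+|Y|^{1/2}n\log m\big)=O(nm^{1/4}\log m).
\end{equation}

Cells of $\cX$ can be hit only at steps $x'\in S$ with $x'\prec x$. For such $x'$ put $\kappa(x')=|N(x)\cap N(x')\cap P|/n$. By~\eqref{eqlev},
\[\kappa(x')=O(m^{-1/2})\qquad\text{and}\qquad\sum_{x'}\kappa(x')\le\frac{d(x)}{n}\cdot4C\sqrt m=O(1).\]
A given cell $(x',b')$ is chosen with probability at most $8K/n$, and in that case $D_{x'}\le8\kappa(x')d(b',Y)$. So~\eqref{eqm1} and~\eqref{eqm2} give
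\[\E_{x'}D_{x'}=O(m^{-1/2}\log m),\qquad\sum_{x'}\E_{x'}D_{x'}^2=O(m^{-1/4}\log m).\]
By Theorem~\ref{Freedman}, the weight of $\cX$ rises by $1$ with probability at most $\exp(-m^{1/5})$.

The set $\Gamma(x,b)$ depends on $b$ only through $Y$. A $C$-sparse graph has no $K_{g,g}$ for $g=\lfloor8C^2\rfloor+1$, so at most $g(4m)^g$ vertices $b$ have $|Y|\ge g$. There are therefore only $m^{O(1)}$ different sets $Y$. In total, $x$ causes a failure with probability at most $2m^{-3}$. Summing over the vertices of both graphs, we get at most
\[\sum_{j\le J}16m_j^{-2}+4n(\sigma n)^{-3}<1.\qedhere\]
\end{proof}

Fix a run that does not fail, and let $M$ be the chosen matching. It covers $S\cup T$ and has at most $8\sigma n$ pairs. Let $U\subseteq V(G)$ and $W\subseteq V(F)$ be the uncovered sets. They have the same size $n'\ge n/2$. Let $\cA$ be the set of pairs in $U\times W$ that conflict with no pair of $M$.

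For $u\in U$, the block $\cB_u$ has final weight at least $2$, so at least $2/(Kp)=2\delta n$ of its cells have positive weight. By~\eqref{eqblocked}, at least $\delta n$ of these are unblocked, and such cells belong to $\cA$. The same holds for the vertices of $W$. By~\eqref{eqXY}, the number of pairs omitted from $\cA$ is at most
\[\sum_{(x,y)\in M}d(x)d(y)\le2\cdot8C\sqrt n\cdot12Cn\sqrt{4\sigma n}\le(\delta/100)^2n'^2.\]
Finally, by~\eqref{eqlev}, all degrees in $U$ and $W$ are at most $24C\sqrt{n/\sigma}$. So Lemma~\ref{complete} applies to $G[U]$ and $F[W]$, and it extends $M$ to a perfect matching without conflicts. This proves Theorem~\ref{Thm3}. $\hfill\blacksquare$

\section{Proof of Theorem~\ref{Thm4}}\label{sec4}

Let $H=K_{s,t}$ and $h=s+t$. Take an optimal $2$-coloring, with the notation of Section~\ref{sec2}, and call color $1$ red and color $2$ blue. By~\eqref{eqGk}, $e(G_2)\le D_0$ for a constant $D_0$. Hence
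\begin{equation}\label{eqnear}
\ex(n,H)\le e(G_1)+D_0.
\end{equation}
It suffices to show that $G_2$ has no edges. Suppose that $xy$ is an edge of $G_2$.

\begin{claim}
One of $x,y$ has blue degree at most a constant $D$.
\end{claim}

\begin{proof}
Put $q=D_0+h$. There is no red $K_{q,q}$. Indeed, its edges would lie outside $G_1$, and we could add a perfect matching of it to $G_1$. The resulting graph is red, so a copy of $H$ in it would avoid the edges of $G_1$ and lie in the matching. It is therefore $H$-free, contradicting~\eqref{eqnear}.

If both blue degrees are large enough, choose large disjoint sets of blue neighbors of $x$ and of $y$, avoiding $x$ and $y$. By the bipartite Ramsey theorem, there is a blue $K_{q,q}$ between them. Then $xy$ lies in a blue $K_{q+1,q+1}$, a contradiction.
\end{proof}

Say that $x$ has blue degree at most $D$, and let $W$ consist of $x$ and its blue neighbors. Fix $m$ with $\ex(m,C_4)>(D+1)m+D_0$. Since $G_1$ has $o(n^2)$ edges, it has an independent set $I$ of size $m$ disjoint from $W$. Delete from $G_1$ all edges between $I$ and $W$, and insert an extremal $C_4$-free graph on $I$. The new graph has more than $e(G_1)+D_0$ edges, so it contains a copy $H'$ of $K_{s,t}$.

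This copy uses an edge inside $I$. Every vertex of $H'$ is adjacent to an end of that edge, so $H'$ avoids $W$. Both classes of $H'$ meet $I$, and $I$ spans no $C_4$. Hence one of the classes meets $I$ in a single vertex $a$. All edges of $H'$ inside $I$ contain $a$, so $H'-a\subseteq G_1$, and $H'-a$ has an edge because $s\ge2$. Since $x$ is joined in red to every vertex outside $W$, replacing $a$ by $x$ gives a red $K_{s,t}$ through an edge of $G_1$. This is a contradiction. $\hfill\blacksquare$

\section{Proof of Theorem~\ref{Thm5}}\label{sec5}

Let $\chi_f$ denote the fractional chromatic number, and let $\times$ denote the categorical product of graphs.

\begin{theorem}[Xuding Zhu~\cite{ZhuHed}]\label{Hed}
For all graphs $F,F'$, we have $\chi_f(F\times F')=\min\{\chi_f(F),\chi_f(F')\}$.
\end{theorem}

Put $r=70592$. We obtain $H$ from a product, as in the work of Burr, Erd\H{o}s and Lov\'asz~\cite{BEL} and of Zhu~\cite{ZhuHed} on chromatic Ramsey numbers. Take the product of all graphs on $\{1,\dots,r\}$ with $\chi_f>83/2$. By Theorem~\ref{Hed}, it has a component $H$ with $\chi_f(H)>83/2$. So $H$ has a homomorphism to an $r$-vertex graph $F$ if and only if $\chi_f(F)>83/2$.

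We first show that $r^*(H,H,H,K_{42})\ge r$. Let $\Omega$ be a set of $166$ points. A \emph{rod} is a product set in $\Omega^3$ with two sides of size $4$ and the remaining side equal to $\Omega$.

\begin{claim}\label{rods}
There is a family of $r$ rods, with repetitions allowed, no $42$ of which intersect pairwise.
\end{claim}

\begin{proof}
Write $\Omega=A\cup B$ with $|A|=13$ and $|B|=153$. Split $A$ into three $4$-sets and a point $\alpha$, and split $B$ into $38$ $4$-sets and a point $\beta$. Call these $41$ sets of size four \emph{basic}. On a cycle with at least $13$ points, pairwise intersecting arcs of at most four points have a common point. We use this for three families of $4$-sets.
\begin{itemize}
\item For a set $X$ of even size at least $14$, arrange $X$ on a cycle and let $\cO(X)$ consist of every second arc of four points. It has $|X|/2$ members, at most two of which intersect pairwise.
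\item Arrange $A$ on a cycle, go around it three times, and cut this walk into one arc of three points and nine arcs of four points. Add $\beta$ to the short arc. This gives a family $\cD_A$ of $10$ sets. At most three of them intersect pairwise, and only one is not contained in $A$.
\item Do the same with $B$, adding $\alpha$ to the short arc, and include also the three basic subsets of $A$. This gives a family $\cD_B$ of $1+114+3=118$ sets. At most three of them intersect pairwise, and those not contained in $B$ are pairwise disjoint.
\end{itemize}
Let $\mathcal R$ consist of the following subsets of $\Omega^2$:
\begin{enumerate}
\item[(a)] $X\times D$, where $X\subseteq B$ is basic and $D\in\cD_B$;
\item[(b)] $D\times X$, where $X$ is basic and $D\in\cD_A$;
\item[(c)] $D\times X$, where $X\subseteq B$ is basic and $D\in\cO(A\cup\{\beta\})$.
\end{enumerate}
Then $|\mathcal R|=38\cdot118+41\cdot10+38\cdot7=5160$.

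Consider a pairwise intersecting subfamily of $\mathcal R$. Put $\lambda=1$ if one of its members has its first side inside $A$, and $\lambda=0$ otherwise. Put $\lambda'=1$ if one of its members has its second side inside $B$, and $\lambda'=0$ otherwise. Either all members have type (a), or none does, and in both cases they share the same $X$. There are at most $1+2\lambda'$ members of type (a), at most $1+2\lambda$ of type (b), and at most $2\lambda'$ of type (c). So the subfamily has at most $1+2\lambda+2\lambda'$ members.

For each $i\in\mathbb Z_3$ and each member of $\mathcal R$, form a rod by putting the first side in coordinate $i$, the second side in coordinate $i+1$, and $\Omega$ in coordinate $i+2$. Given a pairwise intersecting family of these rods, define $\lambda_i,\lambda_i'$ as above for each $i$. Since $A$ and $B$ are disjoint, $\lambda_i'+\lambda_{i+1}\le1$. So the family has at most $\sum_i(1+2\lambda_i+2\lambda_i')\le9$ members.

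Finally, add eight copies of each rod $D\times D'\times\Omega$ with $D,D'\in\cO(\Omega)$. At most $32$ of these intersect pairwise. Altogether we have $3\cdot5160+8\cdot83^2=r$ rods, of which at most $41$ intersect pairwise.
\end{proof}

Use these rods as the vertices of $K_r$. Join two intersecting rods in color $4$. Join two disjoint rods in a color $i\in\{1,2,3\}$ for which their $i$-th sides are disjoint. Color $4$ contains no $K_{42}$, and a rod whose $i$-th side is $\Omega$ misses color $i$. For $i\le3$ and $\omega\in\Omega$, the rods whose $i$-th side contains $\omega$ are independent in color $i$. Every rod lies in at least four of these $166$ sets. So color $i$ has $\chi_f\le83/2$, and $H$ has no homomorphism to it. Hence $r^*(H,H,H,K_{42})\ge r$.

Now suppose that $r_{\rm hom}(H,H,K_{42})\ge r$ or $r_{\rm hom}(H,H,H)\ge r$. In either case, $K_r$ has a $3$-coloring in which the first two colors have $\chi_f\le83/2$ and the third has no $K_{42}$. The first color has an independent set of size at least $\lceil2r/83\rceil=1702$. Inside it, the second color has an independent set of size at least $\lceil2\cdot1702/83\rceil=42$. This set is a clique in the third color, a contradiction. So the right-hand side of~\eqref{eqr} is less than $r$. $\hfill\blacksquare$

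\begin{thebibliography}{99}

\bibitem{BE} B.~Bollob\'as and S.E.~Eldridge. Packings of graphs and applications to computational complexity. {\em J. Combin. Theory Ser. B}, 25:105--124, 1978.

\bibitem{BJS} B.~Bollob\'as, S.~Janson, and A.~Scott. Packing random graphs and hypergraphs. {\em Random Structures Algorithms}, 51:3--13, 2017.

\bibitem{BEL} S.A.~Burr, P.~Erd\H{o}s, and L.~Lov\'asz. On graphs of Ramsey type. {\em Ars Combin.}, 1:167--190, 1976.

\bibitem{CK} W.~Cames van Batenburg and R.J.~Kang. Packing graphs of bounded codegree. {\em Combin. Probab. Comput.}, 27:725--740, 2018.

\bibitem{Catlin} P.A.~Catlin. {\em Embedding subgraphs and coloring graphs under extremal degree conditions}. PhD thesis, Ohio State University, 1976.

\bibitem{DP} M.~Delcourt and L.~Postle. Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings. arXiv:2204.08981, 2022.

\bibitem{Erdos} P.~Erd\H{o}s. Some recent problems and results in graph theory. {\em Discrete Math.}, 164:81--85, 1997.

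\bibitem{Freedman} D.A.~Freedman. On tail probabilities for martingales. {\em Ann. Probab.}, 3:100--118, 1975.

\bibitem{GJKKL} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, and L.~Lichev. Conflict-free hypergraph matchings. {\em J. London Math. Soc.}, 109:e12899, 2024.

\bibitem{JLR} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski. {\em Random Graphs}. Wiley, 2000.

\bibitem{Keevash} P.~Keevash and B.~Sudakov. On the number of edges not covered by monochromatic copies of a fixed graph. {\em J. Combin. Theory Ser. B}, 90:41--53, 2004.

\bibitem{Liu} H.~Liu, O.~Pikhurko, and M.~Sharifzadeh. Edges not in any monochromatic copy of a fixed graph. {\em J. Combin. Theory Ser. B}, 135:16--43, 2019.

\bibitem{Ma} J.~Ma. On edges not in monochromatic copies of a fixed bipartite graph. {\em J. Combin. Theory Ser. B}, 123:240--248, 2017.

\bibitem{MR} M.~Molloy and B.~Reed. {\em Graph Colouring and the Probabilistic Method}. Springer, 2002.

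\bibitem{SS} N.~Sauer and J.~Spencer. Edge disjoint placement of graphs. {\em J. Combin. Theory Ser. B}, 25:295--302, 1978.

\bibitem{Yuan} L.T.~Yuan. Extremal graphs for edge blow-up of graphs. {\em J. Combin. Theory Ser. B}, 152:379--398, 2022.

\bibitem{Zhu} Xiutao Zhu, E.~Gy\H{o}ri, Z.~He, Z.~Lv, N.~Salia, C.~Tompkins, and K.~Varga. Edges not covered by monochromatic bipartite graph. {\em SIAM J. Discrete Math.}, 37:2508--2522, 2023. arXiv:2210.11037.

\bibitem{ZhuHed} Xuding Zhu. The fractional version of Hedetniemi's conjecture is true. {\em European J. Combin.}, 32:1168--1175, 2011.

\end{thebibliography}

\end{document}
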